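\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage[round]{natbib}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sub}{\subseteq}
\newcommand{\Sig}{\mathcal{S}}

\begin{document}

\title{Modal and Intermediate Logics that Exclude\\ a Single Finite Frame}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A splitting of a logic is obtained by excluding one finite rooted frame, that is, by adding a single Jankov formula. We construct a finite rooted partial order for which the splittings of intuitionistic propositional logic, of S4 and of Grzegorczyk's logic are all undecidable and Kripke incomplete. This gives a negative answer to the question whether every union-splitting of K4 is Kripke complete.

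The proof involves critical points resembling those that Goldblatt used to refine filtrations. The excluded frame is designed to make all the relevant points of a model critical. Certain filtrations then become p-morphisms, and a second use of the axiom restricts them so far that the model must contain the run of a Turing machine.

Each of our logics has the same Kripke frames as continuum many of its extensions. By a theorem of Blok, a splitting of the least normal modal logic shares its frames with no other logic.
\end{abstract}

\section{Finite Obstructions and Infinite Frames}

A class of structures can be described by saying what its members must have, or by saying what they must avoid. Descriptions of the second kind are common in modal logic, where many axioms forbid definable sets of points from forming some finite pattern. Such an axiom works well with filtration. The classes of a filtration are definable, so they can be substituted into the axiom, which then gives information about the finite quotient.

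\citet{gold19} uses this idea to prove the finite model property for logics that bound the length of cycles in transitive frames. In each cluster of a filtration he finds a \emph{critical point}: one whose successors within that cluster all see into the same classes of the cluster as it does. He then applies the axiom at that point to limit the classes that it sees (his Lemma 6.1). On a Kripke frame the same axiom also rules out infinite ascending chains, because colouring a chain by residues turns it into the forbidden pattern (his Theorem 4.2).

Here both observations have analogues that serve the opposite purpose. Our axiom forbids one finite frame. It is applied once to show that certain points are critical, and again to limit what they see. The limits are severe enough to force an infinite grid into the model, and this yields undecidability. On a Kripke frame, colouring one row of the grid by residues produces the forbidden frame, and this yields incompleteness.

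\section{Jankov, Blok and Kracht}

\citet{jank63} associated with each finite rooted poset $Q$ a formula that axiomatises the least intermediate logic not valid in $Q$. \citet{fine74b} introduced the modal counterparts of these formulas. The least extension of a logic $L$ that is not valid in $Q$, when there is one, is written $L/Q$ and called a \emph{splitting} of $L$. A join of splittings is a \emph{union-splitting}. For example, Grzegorczyk's logic Grz is a union-splitting of S4 and of K4. The general theory is presented in \citet[Chapters 9 and 10]{cz97}.

Over the least normal modal logic K these logics behave as well as possible. \citet{blok78} proved that every union-splitting of K has the finite model property, so the finitely axiomatised ones are decidable. He also proved that a consistent normal logic has \emph{degree of incompleteness} 1 if it is a union-splitting of K, and $2^{\aleph_0}$ otherwise. This degree is the number of logics that have the same Kripke frames as the given one.

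Less is known for transitive frames. \citet{krac93} showed that iterated splittings of the G\"odel--L\"ob logic have the finite model property, but that there are splittings of K4, S4 and Grz that lack it. \citet{bbm23} showed that each class of intermediate logics having the same finite frames has a union-splitting as its least member, and that such a class can have any non-zero countable size or size $2^{\aleph_0}$. These results concern finite frames and leave Kripke completeness open. \citet{taka25}, who proves the finite model property for a further class of union-splittings of K4, records that it is unknown whether all union-splittings of K4 are Kripke complete, and what their degrees of incompleteness are. Incomplete and undecidable extensions of the intuitionistic propositional calculus IPC were found by \citet{sheh77,sheh78}, but we know of no earlier example of either kind that is a splitting. We will prove that
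\begin{quote}
there is a finite rooted poset $F$ such that each of $\mathrm{IPC}/F$, $\mathrm{S4}/F$ and $\mathrm{Grz}/F$ is undecidable, is Kripke incomplete, and has the same Kripke frames as $2^{\aleph_0}$ of its extensions.
\end{quote}
The logic $\mathrm{S4}/F$ is a join of three splittings of K4.

The difficulty in using a Jankov formula is that it says nothing about a model unless \emph{all} the points above some point can be mapped onto the excluded frame. A few stray points can prevent this. We therefore give $F$ a root with a unique immediate successor, and we work in models that are divided into levels. Above each of the relevant levels lies a copy of $F$ with its two lowest points removed. Two comparable points of one level that see different things would complete this copy, so there are no such points. The levels can then be mapped in their entirety into a finite frame that has room for every possibility. Extra points, called blockers, stop the copies from being completed in the intended model.

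Several other ingredients are borrowed. An antichain attached to a ladder, with further points seeing its tails, comes from the incomplete logics of \citet{fine74a} and \citet{sheh77}. Ladders are a standard source of coordinates in undecidability proofs \citep[Chapter 16]{cz97}. The finite images of the Rieger--Nishimura ladder are well understood \citep{bbj08}, and the fibre product of Lemma \ref{T} is the usual construction for amalgamating Heyting algebras \citep{maks77}. We prove the facts about these that we need.

Sections \ref{secladder} and \ref{secmodels} are preliminary. Sections \ref{secgrid} and \ref{secF} define $F$ and an infinite frame that validates its Jankov formula. Sections \ref{seccrit} and \ref{secmain} analyse arbitrary models of that formula, and Section \ref{secext} draws some consequences.

\section{Reductions and Ladders}\label{secladder}

By a \emph{frame} we mean a quasi-ordered set $(W,\le)$ together with a Boolean algebra of \emph{admissible} subsets that is closed under the operation
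$$\dn N=\{z: z\le y\text{ for some }y\in N\}.$$
In a \emph{Kripke frame} all subsets are admissible. Finite posets are regarded as Kripke frames. We say that $z$ \emph{sees} $y$ if $z\le y$, and \emph{sees into} $N$ if $z\in\dn N$. The \emph{cone} of $z$ is $\up z=\{y:z\le y\}$. Any upset, and in particular any cone, becomes a frame when we restrict the admissible sets to it.

A \emph{p-morphism} is a map $f$ with $f(\up z)=\up f(z)$ for all $z$. A \emph{reduction} to a finite poset $Q$ is a p-morphism onto $Q$ whose fibres are admissible. A frame \emph{omits} a finite rooted poset $Q$ if none of its cones has a reduction to $Q$.

A point of a poset is \emph{final} if it sees only itself. The \emph{signature} of a point is the set of final points that it sees. We use signatures only in posets without infinite strictly ascending chains, where every point sees a final one. For a p-morphism $f$ between such posets,
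\begin{equation}\label{sig}
\text{$f$ maps the signature of $z$ onto the signature of $f(z)$.}
\end{equation}

The \emph{ladder} $\Lambda$ has points $x_0,x_1,\dots$, with $x_m\le x_k$ iff $k=m$ or $k=0$ or $k\le m-2$. Its incomparable pairs are the $\{x_i,x_{i+1}\}$ with $i\ge1$. Let $\Lambda^\omega$ be $\Lambda$ with an extra point $x_\omega$ that sees everything. The finite non-empty upsets of $\Lambda^\omega$ are
$$
I_m=\{x_0,\dots,x_m\}\quad(m\ge0)\qquad\text{and}\qquad J_i=I_{i-1}\cup\{x_{i+1}\}\quad(i\ge1).
$$
An infinite upset includes $\Lambda$.

The \emph{diamond} has a top $t$, two incomparable middle points $\alpha,\beta$, and a bottom. For $i\ge1$ the \emph{window} $w_i$ is the p-morphism from $\Lambda^\omega$ onto the diamond that sends $I_{i-1}$ to $t$, sends $x_i$ and $x_{i+2}$ to $\alpha$, sends $x_{i+1}$ to $\beta$, and sends all other points to the bottom. An upset $O$ has \emph{trace} $\alpha$, $\beta$ or $\alpha\beta$ \emph{at $i$} if $w_i(O)$ is $\{t,\alpha\}$, $\{t,\beta\}$ or $\{t,\alpha,\beta\}$ respectively. We will often use the following facts.
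\begin{itemize}
\item The upsets with trace $\alpha\beta$ at $i$ are exactly $I_{i+1}$ and $I_{i+2}$.
\item $I_m$ has trace $\alpha$ at $i$ iff $m=i$, and it never has trace $\beta$.
\item $J_i$ has trace $\beta$ at $i$.
\end{itemize}

\begin{lemma}\label{windows}
Let $g$ be a p-morphism from $\Lambda$ into the diamond whose image contains $\alpha$ and $\beta$. Then $g$ agrees with some $w_j$, possibly after interchanging $\alpha$ and $\beta$.
\end{lemma}
\begin{proof}
Let $j$ be least with $g(x_j)\in\{\alpha,\beta\}$, and suppose that $g(x_j)=\alpha$. A preimage of $\beta$ is incomparable with $x_j$ and has a larger index. So it is $x_{j+1}$, and $j\ge1$. The points of $I_{j-1}$ are seen by $x_{j+1}$, so they go to $t$. The point $x_{j+2}$ sees $x_j$ but no preimage of $\beta$, so it goes to $\alpha$. All later points see both $x_j$ and $x_{j+1}$.
\end{proof}

The ladder can be read into any frame. Let $B$ be a frame with disjoint admissible sets $N_0,N_1$ such that
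\begin{equation}\label{start}
\text{$N_0$ and $N_0\cup N_1$ are upsets, and every point of $B$ sees into $N_0$.}
\end{equation}
For $m\ge2$ put $N_m=B-(N_0\cup\dots\cup N_{m-1}\cup\dn N_{m-1})$, and let $N_\omega$ consist of the points in no $N_m$ with $m<\omega$. Define $\lambda:B\to\Lambda^\omega$ by sending $N_m$ to $x_m$ for all $m\le\omega$.

\begin{lemma}\label{lambda}
$\lambda$ is a p-morphism, and each $w_i\lambda$ has admissible fibres.
\end{lemma}
\begin{proof}
For $k\ge1$, a point outside $N_0\cup\dots\cup N_{k+1}$ sees into $N_k$, since otherwise it would be in $N_{k+1}$. Together with \eqref{start} this gives $\up\lambda(z)\sub\lambda(\up z)$. If $z\in N_m$ with $2\le m<\omega$, then $z$ does not see into $N_{m-1}$, so it sees no point outside $N_0\cup\dots\cup N_m$. This gives the reverse inclusion for such $z$. For $m\le1$ that inclusion holds by \eqref{start}, and for $m=\omega$ it is trivial. Each fibre of $w_i\lambda$ is a Boolean combination of finitely many of the admissible sets $N_m$ with $m<\omega$.
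\end{proof}

\section{Models and Descriptions}\label{secmodels}

A \emph{model} on a frame assigns an admissible upset to each variable. Every intuitionistic formula $\varphi$ then has an admissible upset $|\varphi|$ as its truth set, with $|\varphi\to\psi|=W-\dn(|\varphi|-|\psi|)$. In a modal logic we identify $\varphi$ with its G\"odel translation, which is valid in the same frames. Extensions of modal logics are always normal. We use the standard completeness theorem for general frames: if $L$ extends IPC or S4 and $\varphi\notin L$, then some frame validates $L$ but not $\varphi$ \citep[Chapter 8]{cz97}.

Call a set \emph{definable} if it is built from the truth sets of variables by Boolean operations and $\dn$. A definition of $N$ can be converted effectively to the form $\bigcup_{i<k}(|\varphi_i|-|\psi_i|)$, uniformly for all models. The formula $\varepsilon_N=\bigwedge_{i<k}(\varphi_i\to\psi_i)$ is then true at $z$ iff $N$ is disjoint from $\up z$.

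A \emph{description} $\Delta$ is a finite list of statements, each saying that some definable set is empty or that it is non-empty. Its \emph{denial} is the formula
$$
\bigwedge\{\varepsilon_N:\Delta\text{ says }N=\emptyset\}\ \to\ \bigvee\{\varepsilon_N:\Delta\text{ says }N\ne\emptyset\}.
$$
The denial fails in a model iff the restriction of the model to some cone satisfies $\Delta$.

Let $Q$ be a finite rooted poset. Take a variable $p_y$ for each $y\in Q$ and put $C_y=|p_y|-\bigcup_{y'>y}|p_{y'}|$. A description can say that the $C_y$ are non-empty and partition the frame, that $C_y\sub\dn C_{y'}$ if $y\le y'$, and that $C_y\cap\dn C_{y'}=\emptyset$ otherwise. This says that the $C_y$ are the fibres of a reduction to $Q$. Every reduction arises in this way, by taking $|p_y|$ to be the preimage of $\up y$. Writing $\chi(Q)$ for the denial of this description, we get
\begin{equation}\label{jankov}
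\text{a frame validates $\chi(Q)$\quad iff\quad it omits $Q$.}
\end{equation}
Cones and reductions preserve validity, so $\chi(Q)$ belongs to every extension of IPC or S4 that is not valid in $Q$. Also $Q$ refutes $\chi(Q)$. Thus $\chi(Q)$ is a form of the Jankov formula, and it axiomatises $L/Q$ over $L$ when $L$ is IPC, S4 or Grz.

\section{A Grid and its Views}\label{secgrid}

Fix disjoint recursively enumerable sets $E_0,E_1\sub\{3,4,\dots\}$ that are not separated by any recursive set. Take a deterministic Turing machine with tape cells $1,2,\dots$, of which the first holds an end marker and is never visited. The machine starts at cell 2 of an otherwise blank tape and runs forever, enumerating $E_0$ and $E_1$. We arrange that it scans cell $m$ at some time in a special state \emph{yes} iff $m\in E_0$, and in a special state \emph{no} iff $m\in E_1$.

For $m,n\ge1$ let the \emph{symbol} $s(m,n)$ be the content of cell $m$ at time $n$, together with the state if the head is there. There is a function $\delta$ such that
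\begin{equation}\label{rule}
s(m+1,n+1)=\delta\big(s(m,n),\,s(m+1,n),\,s(m+2,n)\big)\qquad(m,n\ge1).
\end{equation}
The array is determined by \eqref{rule} and its boundary values: $s(1,n)$ is the end marker, $s(2,1)$ is the starting symbol, and $s(m,1)$ is blank for $m\ge3$. Add a row by putting $s(m,0)=*$, a new symbol. For $m\ge1$ and $n\ge0$ define the \emph{label}
$$
\tau(m,n)=\big(m\bmod 3,\ n\bmod 3,\ s(m,n)\big).
$$
Its first two entries are its first and second \emph{residues}. Let $\Sigma$ be the finite set of labels that occur.

The poset $Y$ consists of the following points. Here and below, the order is the reflexive transitive closure of the relations that are listed.
\begin{itemize}
\item Two disjoint ladders $\Lambda$ and $\Lambda'$. We write $x'_n$ and $I'_n$ for the points and upsets of the second.
\item Final points $k_1$, $k_2$, and $e_\sigma$ for each $\sigma\in\Sigma$. These and $x_0,x'_0$ are the \emph{named} final points.
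\item Points $a_{m,n}$ of \emph{level} 1, for $m\ge1$ and $n\ge0$. The point $a_{m,n}$ sees $I_m$, $I'_n$, $e_{\tau(m,n)}$ and $k_1$.
\item Points $c_j$ of \emph{level} 2, for $j\ge1$. The point $c_j$ sees $k_2$ and all $a_{m,0}$ with $m\ge j$.
\item For each of $x_0$, $x_0'$ and the $e_\sigma$, a \emph{tag}. This sees the point in question and some new final points of its own. The signatures of the tags are given pairwise different sizes, all greater than 7.
\end{itemize}
Put $Z=\{a_{m,0}: 3\text{ divides }m\}$. This is the set of all level 1 points with the label $\sigma_0=(0,0,*)$. We make $Y$ a frame by declaring that
\begin{equation}\label{adm}
\text{$N$ is admissible\quad iff\quad $N\cap Z$ is finite or cofinite in $Z$.}
\end{equation}
These sets are closed under $\dn$, since $\dn N\cap Z$ is always either cofinite in $Z$ or equal to $N\cap Z$.

Let $q$ be the number of final points of $Y$, and $\Sig$ the family of signatures of its points. $\Sig$ consists of the singletons, a 4-element set for each label, the 7-element signature of the $c_j$, and the signatures of the tags. Ordered by reverse inclusion, it is a p-morphic image of $Y$ under the signature map. Its members link all the final points together, so any poset with these signatures is connected.

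\begin{lemma}\label{rigid}
A permutation of the final points of $Y$ that preserves $\Sig$ fixes every named final point.
\end{lemma}
\begin{proof}
It fixes the signature of each tag as a set, by size. The tagged point is the only member of that set lying in a 4-element signature, so it is fixed. Then $k_1$ is the only remaining member of the 4-element signatures, and $k_2$ is the only remaining member of the 7-element one.
\end{proof}

Next we define a finite poset $U$, which will receive our filtrations. It has the final points and tags of $Y$. In place of the ladders it has two diamonds, with tops $x_0$ and $x_0'$. Its level 1 points are all the quadruples $(\sigma,O,O',\kappa)$ in which $\sigma\in\Sigma$, the sets $O$ and $O'$ are non-empty upsets of the first and second diamond, and $\kappa\in\{0,1,2\}$. Such a point sees $O$, $O'$, $e_\sigma$ and $k_1$. Finally, consider the upsets of the poset defined so far in which the signatures that occur are exactly the members of $\Sig$ properly included in the 7-element one. For each such upset, $U$ has one point of level 2, which sees just that upset and itself.

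A \emph{view} is an upset of $U$ in which every member of $\Sig$ occurs as a signature. The signature map is a p-morphism from any view onto $\Sig$. A view $V$ is \emph{genuine} if there is a reduction $g:Y\to V$ that fixes the named final points, and \emph{spurious} otherwise. Such a $g$ is a bijection on final points. So by \eqref{sig} it maps each ladder onto the part of $V$ in the corresponding diamond, it maps each level onto the same level of $V$, and
\begin{equation}\label{gvalue}
g(a_{m,n})=\big(\tau(m,n),\,g(I_m),\,g(I'_n),\,\kappa\big)\quad\text{for some }\kappa.
\end{equation}

Let $H_1,\dots,H_h$ be a list of all the spurious views. We need only its existence, and do not attempt to compute it. It is not empty: by Lemma \ref{windows}, the points of $U$ that do not see the bottom of the first diamond form a spurious view.

\begin{lemma}\label{T}
There is a finite connected poset $T$ that has exactly $q$ final points and has a p-morphism onto each of $H_1,\dots,H_h$.
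\end{lemma}
\begin{proof}
Let $T$ consist of the tuples in $H_1\times\dots\times H_h$ whose entries all have the same signature, ordered componentwise. The projections are surjective and monotone. If one entry of a tuple sees a point with a certain signature, then so does every entry, and hence the projections are p-morphisms. It follows that the final points of $T$ are the tuples $(e,\dots,e)$ with $e$ final. Identifying this tuple with $e$, we see that the family of signatures of $T$ is $\Sig$.
\end{proof}

\section{The Excluded Frame}\label{secF}

Take disjoint copies $U_1,\dots,U_h$ of $U$ and two new final points $k_3,k_4$. The poset $F$ is obtained by adding the following points.
\begin{itemize}
\item A point for each $h$-tuple $(V_1,\dots,V_h)$ of views. It sees $k_3$ and, for each $i$, the copy of $V_i$ in $U_i$. The point $(H_1,\dots,H_h)$ is called $b$.
\item A point $v$ that sees all the points introduced so far, except for $b$.
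\item A point $u$ that sees $v$ and $b$, and a root $r$ that sees $u$.
\end{itemize}
Put $M=\up v$ and $K=M\cup\{b\}=F-\{u,r\}$. The signature of $b$ has $hq+1$ elements, and those of $v$, $u$ and $r$ have $hq+2$. No signature in $F$ has exactly two elements.

Let $K^+$ be the result of adding to $K$ a \emph{blocker} for each pair of distinct final points. The blocker sees just that pair and itself. Applying \eqref{sig} to the blockers shows that
\begin{equation}\label{block}
\text{any p-morphism from $K^+$ into $F$ sends all final points to the same point.}
\end{equation}

We now build an infinite poset $X$, using disjoint copies $K_l^+\supseteq K_l$ of $K^+\supseteq K$ for $l=1,2,3$. First form $Y^+$ from $Y$ by replacing $k_1$ with $K_1^+$ and $k_2$ with $K_2^+$. The level 1 points see $K_1$, and the level 2 points see $K_1^+$ and $K_2$. Collapsing $K_1^+$ to $k_1$ and $K_2^+$ to $k_2$ is a p-morphism from $Y^+$ onto $Y$. Then take the disjoint union of $Y^+$, of $h-1$ copies of $T$, of $K_3^+$ and of a copy $M^*$ of $M$, and add three points:
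\begin{itemize}
\item $d$, of level 3, which sees $Y^+$, the copies of $T$, and $K_3$;
\item $u^*$, of level 4, which sees $d$, $K_3^+$ and $M^*$;
\item the root $r^*$, of level 5, which sees $u^*$.
\end{itemize}
In $X$ only the $a_{m,n}$ have level 1 and only the $c_j$ have level 2. All points not of levels 1 to 5 have level 0. For $l=1,2,3$, a point of level $l$ sees $K_l$ but not its blockers, a point of greater level sees all of $K_l^+$, and no other point outside $K_l^+$ sees into $K_l^+$. We make $X$ a frame by the rule \eqref{adm}. It has no infinite strictly ascending chains, so it validates Grz.

\begin{theorem}\label{omits}
$X$ omits $F$.
\end{theorem}
\begin{proof}
Suppose that $f:\up z\to F$ is a reduction. Then $f(z)=r$, and there is some $y>z$ with $f(y)=u$. The cone of $y$ has more than $|K|$ points, so $y$ is not in $M^*$ or in any $K_l^+$. Suppose that $y\in\up d$. If $y$ sees into $K_l$, then its level is at least $l$, so $z$ has a greater level and sees all of $K_l^+$. By \eqref{block}, $f$ then identifies the final points of $K_l$. Now $\up d$ has $q+(h-1)q+1=hq+1$ final points when those of each $K_l$ are counted as one. So $f(y)$ sees at most $hq+1$ final points, which is too few for $u$. Hence $y=u^*$ and $z=r^*$. In particular \eqref{block} applies to all three $K_l^+$, and from now on we count the final points of each as one.

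The same count shows that a preimage of $v$ cannot be in $\up d$ or $K_3^+$, so it is in $M^*$. Its cone maps onto $M$, and $|M^*|=|M|$, so $f(M^*)=M$. A preimage of $b$ is therefore outside $M^*$. It must see $hq+1$ final points, so it is $d$, and $d$ is the only preimage of $b$.

Thus $f$ maps $\up d-\{d\}$ onto $\up b-\{b\}$, and is a bijection on final points. The connected components of the first poset are $Y^+$, the copies of $T$, and $K_3$. Those of the second are $H_1,\dots,H_h$ and $\{k_3\}$. So $Y^+$ is mapped into some $H_i$, and its $q$ final points exhaust those of $H_i$. No other component can then be mapped into $H_i$, and hence $f(Y^+)=H_i$.

By \eqref{sig}, the induced permutation of the final points of $Y$ preserves $\Sig$. By Lemma \ref{rigid} it fixes the named ones. For $l=1,2$ the only point of $H_i$ with signature $\{k_l\}$ is $k_l$, so $f$ sends all of $K_l^+$ to $k_l$. Therefore $f$ induces a reduction from $Y$ to $H_i$ that fixes the named final points. But $H_i$ is spurious.
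\end{proof}

\section{Critical Points}\label{seccrit}

Let $X_0$ be the finite poset obtained from $X$ by collapsing each ladder to a point, identifying level 1 points that have the same label, and identifying all level 2 points. The quotient map is a reduction. Consider the following conditions on a model based on a cone $W$.
\begin{enumerate}
\item[($\Delta1$)] The variables $p_y$, for $y\in X_0$, define a reduction $\pi:W\to X_0$, as in Section \ref{secmodels}.
\item[($\Delta2$)] Let $B$ and $B'$ be the fibres of $\pi$ at the two collapsed ladders. Two further variables $p,p'$ define sets $N_0=B\cap|p|$ and $N_1=(B\cap|p'|)-N_0$ that satisfy \eqref{start}. Two more do the same for $B'$.
\end{enumerate}
These form a description. \emph{In this section we assume that they hold and that $W$ omits $F$.}

A point of $W$ lies \emph{over} its image under $\pi$, and inherits its level and, at level 1, its label. The \emph{core} of $W$ is the upset of points lying over the image of $Y^+$. Lemma \ref{lambda} gives p-morphisms $\lambda$ on $B$ and $\lambda'$ on $B'$.

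Our first use of the omission of $F$ shows that every point of levels 1 to 3 is critical within its level, whatever filtration is chosen.

\begin{lemma}\label{critical}
Let $z\le z'$ have the same level $l\in\{1,2,3\}$. If $z$ sees into an admissible set $N$, then so does $z'$.
\end{lemma}
\begin{proof}
Suppose not, and let $C$ be the set of level $l$ points that do not see into $N$. Define $f:\up z\to F$ as follows. A point of level $l$ goes to $r$ if it sees into both $N$ and $C$, and to $u$ otherwise. The points over $K_l$ are mapped by $\pi$, with $K_l$ identified with $K$. The remaining points of $\up z$ form an upset, and they all go to one final point of $K$.

Each level $l$ point sees points over every member of $K_l$. One that goes to $u$ sees none that goes to $r$. One that goes to $r$ sees a member of $C$, and that member goes to $u$. So $f$ is a p-morphism. Its fibres are admissible, and $f(z)=r$ since $z'\in C$. This contradicts the omission of $F$.
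\end{proof}

We now filter the core. Choose a map $\rho$ from $B$ to the first diamond of $U$ that is either some $w_i\lambda$ or the constant map to the top. Choose $\rho'$ on $B'$ similarly. Choose a \emph{colouring} $\kappa$ of the level 1 points by $0,1,2$ that has admissible fibres and gives comparable points the same colour. These data determine a map $f$ from the core into $U$:
\begin{itemize}
\item On $B$ and $B'$ it is $\rho$ and $\rho'$. Points over $K_l^+$ go to $k_l$, for $l=1,2$. Any other point of level 0 lies over a tag or a final point of $Y$, and goes to that point.
\item A level 1 point $z$ with label $\sigma$ goes to $\big(\sigma,\,\rho(\up z\cap B),\,\rho'(\up z\cap B'),\,\kappa(z)\big)$.
\item A level 2 point $z$ goes to the level 2 point of $U$ determined by the upset
$$\{f(y): z\le y\text{ and $y$ has level at most }1\}.$$
\end{itemize}
We check level by level that $f$ is well defined and is a p-morphism with admissible fibres. This is clear at level 0. At levels 1 and 2, ($\Delta1$) ensures that the required point of $U$ exists. The value $f(z)$ is determined by the earlier fibres that $z$ sees into and, at level 1, by its colour. So the new fibres are admissible, and by Lemma \ref{critical} all points of the same level that are seen by $z$ have the value $f(z)$. The other points seen by $z$ are mapped onto $\up f(z)-\{f(z)\}$ by definition.

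For a point $z$ of level 3, let $V(z)$ be the image under $f$ of the part of the core seen by $z$. By ($\Delta1$) this is a view. Call $z$ a \emph{test point} if it is seen by a point of level 4. Test points exist by ($\Delta1$). Here is the second use of the omission of $F$.

\begin{theorem}\label{genuine}
If $z$ is a test point, then $V(z)$ is genuine for every choice of $\rho$, $\rho'$ and $\kappa$.
\end{theorem}
\begin{proof}
Suppose that $V(z)=H_i$. Regard $f$ as a map into $U_i$, and extend it to all of $W$ as follows.

Match the $h-1$ copies of $T$ with the indices $j\ne i$. Map the points over the $j$-th copy onto $H_j\sub U_j$, using $\pi$ and Lemma \ref{T}. Send the points over $K_3^+$ to $k_3$, and map those over $M^*$ onto $M$ by $\pi$. Send each level 3 point $y$ to the tuple that has $V(y)$ in place $i$ and $H_j$ in each other place $j$. Comparable level 3 points have the same view, by Lemma \ref{critical}. So far, then, we have a p-morphism from the points of level at most 3 into $K$, with admissible fibres and with $f(z)=b$.

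Let $C$ be the set of points of level 4 or 5 that see into $f^{-1}(b)$. Send the other points of these two levels to $v$. Send a member of $C$ to $r$ if it has level 5 and sees a level 4 member of $C$, and to $u$ otherwise.

Every point of level 4 or 5 sees points over all of $M^*$. If it goes to $v$, then it sees no preimage of $b$, $u$ or $r$. If it goes to $u$, then it sees a preimage of $b$ and none of $r$. If it goes to $r$, then it sees a preimage of $u$. So $f$ is a p-morphism on $W$, and its fibres are admissible. As $z$ is a test point, $C$ has a member of level 4. Hence a root of $W$, which has level 5, goes to $r$. This makes $f$ a reduction to $F$, which is impossible.
\end{proof}

\section{Undecidability and Incompleteness}\label{secmain}

For a level 1 point $y$ of $W$, put $O(y)=\lambda(\up y\cap B)$, a non-empty upset of $\Lambda^\omega$. The \emph{trace} of $y$ at $i$ is that of $O(y)$. We say that $y$ has \emph{first position} $m$ if $O(y)=I_m$. Second positions are defined from $\lambda'$ in the same way. For $i\ge1$ consider the following property of a level 3 point $z$, in which residues are read modulo 3.
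\begin{quote}
$P_i$:\quad Among the level 1 points seen by $z$, those with trace $\alpha$ at $i$ have $\{i\}$ as their set of first residues, those with trace $\alpha\beta$ at $i$ have $\{i+1,i+2\}$, and none has trace $\beta$ at $i$.
\end{quote}
Let $P_i'$ be the corresponding property for the second ladder and second residues. We add two conditions to the description.
\begin{enumerate}
\item[($\Delta3$)] Every level 3 point has $P_1$, $P_2$, $P_1'$ and $P_2'$.
\item[($\Delta4$)] A level 1 point that has first position 1 and sees into $N'_1$ has the end marker as its symbol. One with second position 1 has the starting symbol if its first position is 2, and the blank symbol if it sees into $N_3$.
\end{enumerate}
Each of these says that finitely many definable sets are empty. Let $\Delta$ be the description ($\Delta1$)--($\Delta4$), and let $\theta$ be its denial.

The frame $X$ satisfies $\Delta$ when $\pi$ is the quotient map, $N_0=\{x_0\}$, $N_1=\{x_1\}$, and likewise for the second ladder. Indeed $\lambda$ and $\lambda'$ are then the inclusion maps, and $a_{m,n}$ has position $(m,n)$. Thus
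\begin{equation}\label{refutes}
\text{$X$ refutes $\theta$.}
\end{equation}

Now let $W$ be any cone that omits $F$ and carries a model of $\Delta$, and fix a test point $z$. In applying Theorem \ref{genuine}, any of $\rho,\rho',\kappa$ that we do not mention is taken to be constant. We write $g$ for a reduction from $Y$ to $V(z)$ that shows this view to be genuine.

\begin{lemma}\label{ruler}
$z$ has $P_i$ and $P'_i$ for all $i\ge1$.
\end{lemma}
\begin{proof}
We derive $P_{i+1}$ from $P_{i-1}$ and $P_i$, where $i\ge2$. The second ladder is treated in the same way. All points mentioned are level 1 points seen by $z$.

By $P_i$ some $y$ of first residue $i+2$ has trace $\alpha\beta$ at $i$, so $O(y)$ is $I_{i+1}$ or $I_{i+2}$. The first of these has trace $\alpha\beta$ at $i-1$, which $P_{i-1}$ forbids for this residue. So $O(y)=I_{i+2}$. Similarly, by $P_{i-1}$ some $y'$ of first residue $i+1$ has $O(y')$ equal to $I_i$ or $I_{i+1}$. The first of these has trace $\alpha$ at $i$, which $P_i$ forbids for this residue. So $O(y')=I_{i+1}$.

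Take $\rho=w_{i+1}\lambda$. Because of $y$, the view $V(z)$ contains both middle points of the first diamond. By Lemma \ref{windows}, $g$ agrees on $\Lambda$ with some $w_j$, possibly with $\alpha$ and $\beta$ interchanged. Now $f(y')$ has first residue $i+1$ and first upset $\{t,\alpha\}$, and it is one of the points \eqref{gvalue}. No $I_m$ has trace $\beta$, so there is no interchange, and $j\equiv i+1\pmod 3$. Since the level 1 points of $V(z)$ are exactly the points \eqref{gvalue}, $P_{i+1}$ follows.
\end{proof}

Consequently no level 1 point $y$ seen by $z$ has $O(y)=J_i$. Either $y$ has a first position or $O(y)$ is infinite. So $y$ has trace $\alpha$ at $m$ iff its first position is $m$, and trace $\alpha\beta$ at $m$ iff its first position is $m+1$ or $m+2$. If its first position is $m\ge1$, then its first residue is $m$. Moreover the last paragraph of the proof now applies to every window:
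\begin{equation}\label{aligned}
\text{if $\rho=w_m\lambda$, then $g$ agrees on $\Lambda$ with some $w_j$ such that $j\equiv m\pmod3$.}
\end{equation}
The same holds for the second ladder.

\begin{lemma}\label{grid}
The following hold in the cone of $z$, for all $m,n\ge1$.
\begin{enumerate}[\rm 1.]
\item There are level 1 points with position $(m,n)$, and they all have the label $\tau(m,n)$.
\item The states \emph{yes} and \emph{no} do not both occur in the labels of points with first position $m$.
\item Some level 2 point sees a level 1 point with first position $m$. Any level 2 point that does so also sees one with first position $m+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $\rho=w_m\lambda$ and $\rho'=w_n\lambda'$, and let $j\equiv m$ and $j'\equiv n$ be given by \eqref{aligned}. Consider the labels of those level 1 points of $V(z)$ whose two upsets are each $\{t,\alpha\}$ or $\{t,\alpha,\beta\}$. By the definition of $f$, these are the labels occurring above $z$ at positions in the block $\{m,m+1,m+2\}\times\{n,n+1,n+2\}$. By \eqref{gvalue}, they are also the nine values of $\tau$ on the block with corner $(j,j')$. In both blocks the residues of a label determine its place. So every place of the first block carries exactly one label, namely the one at the corresponding place of the second.

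This holds for all $m,n\ge1$, and always $j,j'\ge1$. Hence the symbols above $z$ form an array that obeys \eqref{rule}. By ($\Delta4$) it has the same boundary values as $s$, so it is equal to $s$.

(2) Take $\rho=w_m\lambda$, with $j$ as in \eqref{aligned}. Considering the level 1 points of $V(z)$ with first upset $\{t,\alpha\}$ shows that the labels at first position $m$ are the labels $\tau(j,n')$ for $n'\ge0$. But $j$ is not in both $E_0$ and $E_1$.

(3) Use the same $\rho$ and $j$. The point $g(c_1)$ sees $g(a_{j,0})$, which has first upset $\{t,\alpha\}$. As $f$ is a p-morphism, this gives the first statement. Now suppose that a level 2 point $y\ge z$ sees a level 1 point with first position $m$, and choose $k$ with $f(y)=g(c_k)$. Then $g(c_k)$ sees a level 1 point with first upset $\{t,\alpha\}$, so $c_k$ sees $a_{j,0}$. Hence $c_k$ sees $a_{j+1,0}$. It follows that $y$ sees a level 1 point that has trace $\alpha\beta$ at $m$ and first residue $m+1$. Its first position is $m+1$.
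\end{proof}

Up to this stage we have used only definable sets. The next argument uses a colouring of period 6, which a Kripke frame must admit and $Y$ does not.

\begin{lemma}\label{notkripke}
$W$ is not a Kripke frame.
\end{lemma}
\begin{proof}
Suppose that it is. Give colour 1 to the level 1 points of $W$ that have label $\sigma_0$ and first position in $\{3,9,15,\dots\}$. Give colour 2 to those that have label $\sigma_0$ and first position in $\{6,12,18,\dots\}$, and colour 0 to all the others. By ($\Delta1$) and Lemma \ref{critical}, comparable points get the same colour. Use this colouring as $\kappa$, with $\rho$ and $\rho'$ constant.

By ($\Delta1$), a level 1 point seen by a level 2 point has one of the three labels $\tau(m,0)$. So if it lies above $z$ and its first position is a positive multiple of 3, then its label is $\sigma_0$. By Lemma \ref{grid}(3), both colours 1 and 2 occur above $z$, and any level 2 point above $z$ that sees one of them sees the other. Thus $V(z)$ contains the two points
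$$
(\sigma_0,\{x_0\},\{x_0'\},1)\qquad\text{and}\qquad(\sigma_0,\{x_0\},\{x_0'\},2),
$$
and they are seen by exactly the same level 2 points of $V(z)$.

Their preimages under $g$ are disjoint non-empty subsets of $Z$. By \eqref{adm} each is finite or cofinite in $Z$, so at most one is infinite. Hence the suprema of the indices $m$ of their members $a_{m,0}$ are different. If $k$ is the smaller supremum, then $c_{k+1}$ sees into just one of the two preimages. So $g(c_{k+1})$ sees just one of the two points, a contradiction.
\end{proof}

For $m\ge1$, let $A_m$ be the definable set of level 1 points that have first position $m$ and have the state \emph{yes} in their label. Let $\Delta_m$ be $\Delta$ together with the statement that some level 4 point sees a level 3 point that does not see into $A_m$. Its denial $\theta_m$ is computable from $m$.

\begin{theorem}\label{main}
Let $L$ be any of $\mathrm{IPC}/F$, $\mathrm{S4}/F$ and $\mathrm{Grz}/F$.
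\begin{enumerate}[\rm 1.]
\item $\theta$ is valid in every Kripke frame for $L$, but $\theta\notin L$. Hence $L$ is Kripke incomplete.
\item If $L'$ extends $L$ and $\theta\notin L'$, then $\{m:\theta_m\in L'\}$ includes $E_0$ and is disjoint from $E_1$. Hence every such $L'$, and in particular $L$ itself, is undecidable.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By \eqref{jankov} every frame for $L$ omits $F$, and so do its cones. If a Kripke frame for $L$ refuted $\theta$, then one of its cones would carry a model of $\Delta$, contrary to Lemma \ref{notkripke}. On the other hand $X$ validates $L$ by Theorem \ref{omits}, and refutes $\theta$ by \eqref{refutes}.

(2) Consider any model of $\Delta$ on a cone that omits $F$. If $m\in E_0$, then every test point sees into $A_m$ by Lemma \ref{grid}(1), so $\Delta_m$ fails. Thus $\theta_m$ is valid in all frames for $L$, and belongs to $L$. If $m\in E_1$, then by Lemma \ref{grid}(1) and (2) no test point sees into $A_m$, so $\Delta_m$ holds. Since $\theta\notin L'$, some frame for $L'$ has a cone carrying a model of $\Delta$. That frame refutes $\theta_m$ for all $m\in E_1$.
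\end{proof}

\section{Further Consequences}\label{secext}

\subsection*{Union-splittings of K4}

A finite rooted transitive frame also splits K4, and the frames of the splitting are the transitive general frames in which no point-generated subframe reduces to it \citep[Section 10.5]{cz97}. Let $Q_1$ be a single irreflexive point, and let $Q_2$ be an irreflexive point that sees a reflexive one. We recall why S4 is the join of $\mathrm{K4}/Q_1$ and $\mathrm{K4}/Q_2$. Reflexive frames omit both. Conversely, in a transitive frame that omits $Q_1$ every point has a successor. If $p\land\neg\Diamond p$ is true at a point of such a frame, then $p$ and $\neg p$ define a reduction from the subframe generated by that point to $Q_2$. Theorem \ref{main} therefore gives

\begin{corollary}
The join of $\mathrm{K4}/Q_1$, $\mathrm{K4}/Q_2$ and $\mathrm{K4}/F$ is a finitely axiomatised union-splitting of \emph{K4} that is Kripke incomplete and undecidable.
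\end{corollary}

We have not determined whether one frame would suffice over K4, as it does over S4.

\subsection*{Degrees of incompleteness}

\begin{theorem}
Each logic $L$ of Theorem \ref{main} has $2^{\aleph_0}$ extensions with the same Kripke frames as $L$.
\end{theorem}
\begin{proof}
Identify sets of formulas with points of Cantor space. The extensions of $L$ that do not contain $\theta$ form a non-empty effectively closed set. For membership in this set is given by a recursive list of conditions, each involving finitely many formulas: containing an axiom, being closed under an instance of a rule, and not containing $\theta$. By compactness, its image under the computable map $L'\mapsto\{m:\theta_m\in L'\}$ is effectively closed too. By Theorem \ref{main}(2) the image has no recursive member. An isolated point of an effectively closed subset of Cantor space is recursive \citep[see][]{js72}. So the image is perfect and has size $2^{\aleph_0}$.

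Let $L^+$ be the least extension of $L$ containing $\theta$. It contains every $\theta_m$, since $\Delta_m$ includes $\Delta$. Hence $L'\cap L^+$ contains the same formulas $\theta_m$ as $L'$, and there are $2^{\aleph_0}$ logics of this form. They all lie between $L$ and $L^+$, which have the same Kripke frames by Theorem \ref{main}(1).
\end{proof}

Thus a union-splitting can have degree of incompleteness $2^{\aleph_0}$ in the lattice of extensions of any of IPC, Grz, S4 and K4. Blok's theorem that union-splittings have degree 1 holds in none of these lattices.

\subsection*{Varieties of algebras}

The Heyting algebras that validate $\mathrm{IPC}/F$ form the largest variety that does not contain the finite subdirectly irreducible algebra of upsets of $F$. By Theorem \ref{main}(1) this variety is not generated by algebras consisting of all the upsets of a poset. The formulas $\theta_m$ use one fixed finite set of variables, so by Theorem \ref{main}(2) one of its finitely generated free algebras has an unsolvable word problem. The corresponding statements hold for the largest variety of closure algebras that does not contain the powerset algebra of $F$.

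\end{document}
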